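\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}

\begin{document}

\title[Short Proofs in Lexicographic Shellability]{Short Proofs of the
Equivalences and Distinctions in Lexicographic Shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Lacina and Stadnyk.
For finite bounded posets, TCL-shellability is equivalent to CC-shellability;
both are equivalent to admitting a labeling-compatible recursive first atom
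set; and neither implies CL-shellability. The first equivalence follows by
tagging each label with the lower end of its edge. The second follows from an
explicit labeling that reproduces a prescribed order on the maximal chains. For
the distinction we use a graded poset with $13$ elements and a nongraded poset
with $9$. We also show that a recursive first atom set alone does not imply
shellability, contrary to a claim in their paper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lexicographic shelling orders the maximal chains of a poset by reading labels
along them. The method began with the EL-labelings of Bj\"orner \cite{Bj}.
Bj\"orner and Wachs then let a label depend on the chain below it, obtaining
CL-labelings \cite{BW82}. They characterized CL-shellability by recursive atom
orderings \cite{BW83} and later removed the assumption of gradedness
\cite{BW96}.

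Kozlov \cite{Ko} saw that labels need not actually increase along the first
chain of an interval, and defined CC-labelings. Hersh \cite{He} expressed this
in terms of topological ascents and descents. Her formulation leads to
TCL-labelings, which allow different chains to carry the same labels. Hersh and
Stadnyk \cite{HS} proved that the self-consistent versions of both notions are
equivalent to CL-shellability.

Lacina and Stadnyk \cite{LS} determined what happens without self-consistency.
They also introduced recursive first atom sets (RFAS) and their
labeling-compatible version (LCRFAS). Theorems 3.1, 4.10 and 6.5 of \cite{LS}
say, respectively, that for finite bounded posets
\[
\text{CL-shellable}\ \not\Longleftarrow\ \text{CC-shellable}
\ \Longleftrightarrow\ \text{TCL-shellable}
\ \Longleftrightarrow\ \text{admits an LCRFAS},
\]
where the first implication fails both for graded and for nongraded posets. We
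reprove these as Theorems~\ref{thm:examples}, \ref{thm:tclcc} and
\ref{thm:lcrfas}, using no result of \cite{LS}.

The only earlier proofs we know are those in \cite{LS}. There, both equivalences
rest on one relabeling. It is defined recursively from a total order on maximal
chains, it merges the labels of atoms whose chains interleave, and each use of it
needs a case analysis \cite[Lemmas 4.8 and 6.4]{LS}. We replace it by two
formulas. To make a TCL-labeling $\lambda$ into a CC-labeling, we use
\[
\lambda'(r,x,y)=(\lambda(r,x,y),\,x).
\]
To obtain a labeling from an LCRFAS, we give the edge $x\lessdot y$ of a maximal
chain the position of the last earlier chain that follows it up to the element
below $x$ and then avoids $x$. The resulting lexicographic order is exactly the
order we started with. The idea of using positions of chains as labels comes
from \cite[Definition 4.1]{LS}.

Our separating examples keep the two obstructions found in \cite{LS}, but have
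$13$ and $9$ elements instead of $15$ and $12$. We verify their labelings in
full, and we do not need recursive atom orderings.

One further claim of \cite{LS}, that every poset with an RFAS is shellable, is
false; see Example~\ref{ex:nonshellable}. The relation that an RFAS induces on
maximal chains can have cycles. When it has none, each linear extension is a
shelling, as in \cite[Theorem 5.13]{LS}, and we include a short proof. The three
theorems above are unaffected.

Section~\ref{sec:background} fixes definitions and gives a test for
CC-labelings. Section~\ref{sec:examples} contains the separating examples, and
Section~\ref{sec:tclcc} the equivalence of TCL- and CC-shellability.
Section~\ref{sec:rfas} treats RFASs, and Section~\ref{sec:lcrfas} proves the
characterization by LCRFASs. Section~\ref{sec:open} lists some questions.

\section{Background}\label{sec:background}

Throughout, $P$ is a finite poset with least element $\zh$ and greatest element
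$\oneh$, and $x\lessdot y$ denotes a cover relation, or \textbf{edge}. A total
order on the maximal chains of $P$ is a \textbf{shelling} if, whenever $m'$
precedes $m$, some $m''$ preceding $m$ contains $m\cap m'$ and omits exactly one
element of $m$. The poset is \textbf{shellable} if it has a shelling.

A \textbf{root} of $x$ is a maximal chain $r$ of $[\zh,x]$, and $[x,y]_r$ denotes
an interval together with a root of $x$. A \textbf{CE-labeling} assigns to each
edge $x\lessdot y$ and each root $r$ of $x$ a label $\lambda(r,x,y)$ in some
poset. We drop $r$ when it is unique or irrelevant. A maximal chain of $[x,y]_r$
supplies a root for each of its elements, and so has a \textbf{label sequence},
read upwards. One chain \textbf{precedes} another if its sequence is a proper
prefix of the other's, or has the smaller entry at the first place where they
differ. A maximal chain of a rooted interval is \textbf{first} if it precedes all
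the others.

A CE-labeling is a \textbf{CL-labeling} if each rooted interval has exactly one
maximal chain with strictly increasing labels, and this chain is first.

A chain $x\lessdot y\lessdot z$ with root $r$ is a (topological) \textbf{ascent}
if it is first in $[x,z]_r$, and a \textbf{descent} otherwise. A maximal chain of
a rooted interval is \textbf{ascending} if it contains no descent.

\begin{definition}[\cite{He,HS,Ko}]\label{def:tcl}
A CE-labeling is a \textbf{TCL-labeling} if each rooted interval has exactly one
ascending chain, and this chain is first. It is a \textbf{CC-labeling} if it is
also \textbf{prefix-free}: in each rooted interval, the label sequence of a
maximal chain is never equal to, or a prefix of, that of another. An
\textbf{EC-labeling} is a CC-labeling that does not depend on roots.
\end{definition}

A poset with a CL-labeling is \textbf{CL-shellable}, and likewise for the other
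types. The condition that the ascending chain be first is part of the
formulation in \cite[Section 1]{He}. In \cite{LS} it is stated in Remark 2.5,
rather than in the definitions, and is used in both equivalences. We return to
it in Remark~\ref{rmk:first}.

Call a CE-labeling \textbf{strict} if it is prefix-free and its labels are
totally ordered. The maximal chains of each rooted interval are then totally
ordered. The following is the usual exchange argument of \cite{Bj,BW82}.

\begin{lemma}\label{lem:test}
Let $\lambda$ be strict.
\begin{enumerate}
\item[(i)] Replacing a segment of a chain by an earlier maximal chain of the same
rooted interval gives an earlier chain.
\item[(ii)] If each rooted interval has at most one ascending chain, then
$\lambda$ is a CC-labeling.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels below the segment do not change, and the two segments first differ at
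a place where both have a label. This proves (i). By (i), the first chain of a
rooted interval has no descent, which proves (ii).
\end{proof}

\section{Two Posets Separating CC- from CL-shellability}\label{sec:examples}

We need one standard fact about CL-labelings; compare
\cite[Proposition 2.5]{Bj}.

\begin{lemma}\label{lem:cl}
Let $\lambda$ be a CL-labeling. If $\zh\lessdot u\lessdot u'\lessdot\cdots$ is the
increasing chain of $[\zh,z]$ and $\zh\lessdot v\lessdot z$ is a different chain,
then $\lambda(\zh,u)<\lambda(\zh,v)$.
\end{lemma}

\begin{proof}
Otherwise, since the increasing chain is first,
$\lambda(\zh,v)=\lambda(\zh,u)<\lambda(u,u')<\lambda(v,z)$. Then both chains are
increasing.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85, every node/.style={inner sep=2pt}]
\node (z) at (0,0) {$\zh$};
\node (a) at (-1,1) {$a$};   \node (b) at (1,1) {$b$};
\node (A) at (-1,2) {$a'$};  \node (B) at (1,2) {$b'$};
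\node (p) at (-1,3) {$p$};   \node (q) at (1,3) {$q$};
\node (s) at (-1,4) {$s$};   \node (o) at (0,5) {$\oneh$};
\foreach \x/\y in {z/a,z/b,a/A,b/B,A/p,B/q,b/p,a/q,p/s,B/s,s/o,q/o}
  \draw (\x)--(\y);
\end{tikzpicture}
\hspace{0.8in}
\begin{tikzpicture}[scale=0.85, every node/.style={inner sep=2pt}]
\node (z) at (0,0) {$\zh$};
\node (a) at (-1.5,1.1) {$a$}; \node (b) at (0,1.1) {$b$};
\node (c) at (1.5,1.1) {$c$};
\node (ab) at (-2.25,2.5) {$ab$}; \node (ac) at (-0.75,2.5) {$ac$};
\node (bc) at (0.75,2.5) {$bc$};  \node (ca) at (2.25,2.5) {$ca$};
\node (Ha) at (-2.25,3.9) {$H_a$}; \node (Hb) at (-0.75,3.9) {$H_b$};
\node (D) at (0.75,3.9) {$D$};     \node (Hc) at (2.25,3.9) {$H_c$};
\node (o) at (0,5) {$\oneh$};
\foreach \x/\y in {z/a,z/b,z/c,a/ab,b/ab,a/ac,c/ac,b/bc,c/bc,c/ca,a/ca,ab/Ha,ac/Ha,ab/Hb,bc/Hb,bc/Hc,ca/Hc,ab/D,ac/D,bc/D,ca/D,Ha/o,Hb/o,Hc/o,D/o}
  \draw (\x)--(\y);
\end{tikzpicture}
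\caption{The nongraded poset $Q$ (left) and the graded poset $G$ (right).}
\label{fig:examples}
\end{figure}

The two posets appear in Figure~\ref{fig:examples}. The edges of $Q$ are those of
its five maximal chains, which we list with the labels we will use:
\[
\begin{array}{ll}
\zh\lessdot a\lessdot a'\lessdot p\lessdot s\lessdot\oneh\qquad & 0,1,0,0,0\\
\zh\lessdot b\lessdot p\lessdot s\lessdot\oneh & 0,2,0,0\\
\zh\lessdot b\lessdot b'\lessdot s\lessdot\oneh & 0,3,0,0\\
\zh\lessdot b\lessdot b'\lessdot q\lessdot\oneh & 0,3,1,0\\
\zh\lessdot a\lessdot q\lessdot\oneh & 0,4,0.
\end{array}
\]

To describe $G$, let $D$ be the directed graph with vertices $a,b,c$ and arcs
\[
e_1=ab,\qquad e_2=ac,\qquad e_3=bc,\qquad e_4=ca,
\]
each written with its tail first. The elements of $G$ of ranks $1$, $2$ and $3$
are the vertices, the arcs, and the four subgraphs
\[
D,\qquad H_a=\{ab,ac\},\qquad H_b=\{ab,bc\},\qquad H_c=\{bc,ca\}.
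\]
They are ordered by incidence, and $\zh$ and $\oneh$ are adjoined. Ignoring
directions, $H_v$ is a path with middle vertex $v$.

\begin{theorem}\label{thm:examples}
The nongraded poset $Q$ and the graded poset $G$ are CC-shellable, indeed
EC-shellable, and neither is CL-shellable.
\end{theorem}

\begin{proof}
\emph{The poset $Q$.} Two maximal chains of an interval can part only at $a$, $b$
or $b'$, where their next labels differ, or at $\zh$, where their second labels
differ. So the labeling above is strict. The chains
\[
(\zh,b,p),\quad(\zh,a,q),\quad(a,q,\oneh),\quad(b,b',s),\quad(b',q,\oneh)
\]
are descents, since they are preceded by $(\zh,a,a',p)$, $(\zh,b,b',q)$,
$(a,a',p,s,\oneh)$, $(b,p,s)$ and $(b',s,\oneh)$, respectively. An ascending chain
with more than one edge is therefore a segment of one of
\[
(\zh,a,a',p,s,\oneh),\quad(\zh,b,b',q),\quad(b,p,s,\oneh),\quad(b',s,\oneh).
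\]
Such a segment is determined by its ends, so Lemma~\ref{lem:test}(ii) applies.

Suppose $\lambda$ is a CL-labeling of $Q$. The intervals $[\zh,a']$ and $[a,p]$
are chains, so $(\zh,a,a',p)$ is increasing. Lemma~\ref{lem:cl} gives
$\lambda(\zh,a)<\lambda(\zh,b)$. The same argument for $(\zh,b,b',q)$ gives the
opposite inequality, a contradiction.

\emph{The poset $G$.} Label $v\lessdot e_i$ by $2i-1$ if $v$ is the tail of $e_i$,
and by $2i$ if it is the head. Label $e\lessdot H$ by $0,1,2,3$ for
$H=D,H_a,H_b,H_c$, respectively, and label all other edges $0$. The label of
$v\lessdot e$ determines $v$ and $e$, and that of $e\lessdot H$ determines $H$. As
$G$ is graded, the labeling is strict. Its ascents are
\begin{itemize}
\item $\zh\lessdot v\lessdot e$, where $v$ is the tail of $e$;
\item $v\lessdot e\lessdot H$, where $e$ is the lowest-numbered arc of $H$ at $v$;
\item $e\lessdot D\lessdot\oneh$.
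\end{itemize}
By Lemma~\ref{lem:test}(ii), it suffices to show that ascending chains are
unique. This is automatic in intervals of length at most two. An ascending chain
of $[\zh,H]$ uses an arc of $H$, together with its tail, such that the tail lies
on no lower-numbered arc of $H$. In each of the four subgraphs only the
lowest-numbered arc qualifies. Finally, an ascending chain of $[v,\oneh]$ or
$[\zh,\oneh]$ passes through $D$, and is unique by the previous cases.

Suppose $\lambda$ is a CL-labeling of $G$, and choose a vertex $v$ with
$\lambda(\zh,v)$ maximal among the three. Let $e$ be an arc of $H_v$ and $u$ its
other end. By Lemma~\ref{lem:cl}, the increasing chain of $[\zh,e]$ passes
through $u$. The interval $[u,H_v]$ is a chain, so
$\zh\lessdot u\lessdot e\lessdot H_v$ is increasing. The two choices of $e$ give
two increasing chains in $[\zh,H_v]$, a contradiction.
\end{proof}

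\section{Equivalence of TCL- and CC-shellability}\label{sec:tclcc}

To obtain a CC-labeling we must break ties without losing any descent. A descent
is detected by the first two labels of two chains with the same bottom element.
Tagging each label with the \emph{lower} end of its edge leaves the first
comparison unchanged, and affects the second only when it was a tie.

\begin{lemma}\label{lem:tag}
Let $\lambda$ be a TCL-labeling of $P$. Extend the order on its labels to a total
order, and choose any total order on the set $P$. Then
\[
\lambda'(r,x,y)=(\lambda(r,x,y),\,x),
\]
with pairs ordered lexicographically, is a strict CC-labeling.
\end{lemma}

\begin{proof}
The tags along a maximal chain of a rooted interval list all its elements except
the top. So if the $\lambda'$-sequence of $C$ equals or is a prefix of that of
$C'$, then $C\subseteq C'$, and $C=C'$ by maximality. Thus $\lambda'$ is strict.

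Let $x\lessdot y\lessdot z$ be a $\lambda$-descent with root $r$. The
$\lambda$-ascending chain $C$ of $[x,z]_r$ precedes it and has at least two edges.
Hence either $C$ has the smaller first label, or the first labels are equal and
$C$ has the smaller second label. Both first labels receive the same tag $x$, so
the same holds for $\lambda'$. Thus every $\lambda$-descent is a
$\lambda'$-descent. Every $\lambda'$-ascending chain is therefore
$\lambda$-ascending, and Lemma~\ref{lem:test}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:tclcc}
A finite bounded poset is TCL-shellable if and only if it is CC-shellable.
\end{theorem}

\begin{proof}
Every CC-labeling is a TCL-labeling, and Lemma~\ref{lem:tag} gives the converse.
\end{proof}

The two labelings have the same ascending chains, and hence the same descents.
Also, if $\lambda$ does not depend on roots, then $\lambda'$ is an EC-labeling.

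\begin{remark}\label{rmk:first}
Theorem~\ref{thm:tclcc} also holds if the words ``and this chain is first'' are
deleted from Definition~\ref{def:tcl}. This is not needed later. Assume only that
ascending chains exist and are unique. Replacing a descent by the ascending chain
of its interval either lengthens a chain, or keeps its length and makes it
earlier. Repeating this must end at the ascending chain, which is thus a longest
chain. If $P$ is graded, it is also first, so the deleted words are redundant in
that case. In general, we see that ascents occur only in intervals of length two.
Now order the tagged labels partially, by $(\alpha,x)<(\beta,y)$ if and only if
$\alpha<\beta$. Tagging then keeps every ascent and creates none, and it makes
the labeling prefix-free as before.
\end{remark}

\section{First Atom Sets and Shellings}\label{sec:rfas}

Suppose an atom $\Omega(r,x,y)$ is chosen in every rooted interval $[x,y]_r$ with
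$x<y$. When $y$ does not cover $x$, define a map $\varphi$ from the set of atoms
of $[x,y]_r$ to itself by
\[
\varphi(a)=\Omega(r,x,b),\qquad\text{where } b=\Omega(r\cup\{a\},a,y).
\]

\begin{definition}[{\cite[Definition 5.1]{LS}}]\label{def:rfas}
The choice $\Omega$ is a \textbf{recursive first atom set} (RFAS) if, in every
such rooted interval,
\begin{enumerate}
\item[(i)] $\Omega(r,x,y)$ is the unique fixed point of $\varphi$, and
\item[(ii)] iterating $\varphi$ from any atom reaches $\Omega(r,x,y)$.
\end{enumerate}
\end{definition}

The atoms $a_p,\dots,a_1$ in condition (ii) of \cite{LS} are the iterates
$\varphi(a),\dots,\varphi^p(a)$.

The following terms are also from \cite{LS}. The \textbf{first atom chain} of
$[x,y]_r$ consists of $x$ followed by the first atom chain of
$[a,y]_{r\cup\{a\}}$, where $a=\Omega(r,x,y)$; the recursion stops at $y$. A chain
$x\lessdot y\lessdot z$ with root $r$ is a \textbf{pseudo descent} if
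$y\neq\Omega(r,x,z)$. For maximal chains of $P$, write $m\to m'$ if $m$ arises
from $m'$ by replacing a pseudo descent with the first atom chain of its rooted
interval. A \textbf{linear extension} of $\to$ is a total order on the maximal
chains in which $m$ comes before $m'$ whenever $m\to m'$.

\begin{lemma}\label{lem:unique}
Given an RFAS, a maximal chain of $[x,y]_r$ with no pseudo descent is the first
atom chain.
\end{lemma}

\begin{proof}
This is clear for a single edge. Otherwise write the chain as
$x\lessdot a\lessdot b\lessdot\cdots$. By induction on length, its part from $a$
upwards is a first atom chain, so $b=\Omega(r\cup\{a\},a,y)$. Since
$x\lessdot a\lessdot b$ is not a pseudo descent, $\varphi(a)=a$. Hence
$a=\Omega(r,x,y)$.
\end{proof}

Only this lemma is needed in Section~\ref{sec:lcrfas}. The rest of this section
concerns shellability.

\begin{proposition}\label{prop:shell}
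Given an RFAS, every linear extension of $\to$ is a shelling.
\end{proposition}

\begin{proof}
Let $m'$ come before $m$, and put $\sigma=m\cap m'$. The earliest maximal chain
containing $\sigma$ has no pseudo descent with middle element outside $\sigma$,
since replacing it would give an earlier one. Only one maximal chain containing
$\sigma$ has this property, by Lemma~\ref{lem:unique} applied from the bottom up
between consecutive elements of $\sigma$. As $m$ is not the earliest, it has a
pseudo descent with middle element $y\notin\sigma$. Replacing it gives an earlier
chain $m''\supseteq\sigma$ with $m\setminus m''=\{y\}$.
\end{proof}

A linear extension need not exist, as the next example shows.

\begin{example}\label{ex:nonshellable}
Build a poset $R$ from the graph $D$ in the same way as $G$, but with five
elements of rank $3$, each an ordered pair of arcs:
\begin{gather*}
K_1=(ab,bc),\qquad K_2=(bc,ca),\qquad K_3=(ca,ab),\\
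K_4=(ac,ca),\qquad K_5=(ca,ac).
\end{gather*}
Each $K_i$ covers its two arcs. The order complex of $R\setminus\{\zh,\oneh\}$ is
pure of dimension two. It is the subdivided graph $D$ with a cone attached over
each $K_i$. The first three cones are over paths, and the last two are over the
cycle $\{ac,ca\}$. Since $H_1(D;\mathbb Z)\cong\mathbb Z^2$, the complex has first
homology $\mathbb Z$. A pure shellable $2$-complex is homotopy equivalent to a
possibly empty wedge of $2$-spheres \cite[Theorem 4.1]{BW96}, so $R$ is not
shellable.

Nevertheless $R$ has an RFAS. Let $\Omega(\zh,e)$ be the tail of $e$, and let
$\Omega(v,K)$ be the first listed arc of $K$ at $v$. For the root $\{\zh,v,e\}$,
choose the first atom of $[e,\oneh]$ as follows.
\[
\begin{array}{c|ccc|cc|ccc}
v & a&a&a & b&b & c&c&c\\
e & ab&ca&ac & bc&ab & ac&ca&bc\\ \hline
\text{first atom} & K_3&K_4&K_4 & K_1&K_1 & K_5&K_2&K_2
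\end{array}
\]
In intervals of length two, Definition~\ref{def:rfas} imposes no condition. In
each longer interval we check that all orbits of $\varphi$ end at one fixed
point, and we take that point as the first atom. For $K=(e,e')$, the map on
$[\zh,K]$ sends both ends of $e$ to the tail of $e$. It sends any other vertex to
the tail of $e'$, which is an end of $e$. On $[a,\oneh]$, $[b,\oneh]$ and
$[c,\oneh]$ the maps are
\[
ab\mapsto ca\mapsto ac\mapsto ac,\qquad
bc\mapsto ab\mapsto ab,\qquad
ac\mapsto ca\mapsto bc\mapsto bc.
\]
On $[\zh,\oneh]$ the map is therefore $c\mapsto b\mapsto a\mapsto a$.

By Proposition~\ref{prop:shell}, the relation $\to$ has a cycle. So
\cite[Propositions 5.11 and 5.12]{LS} fail for $R$. The proof of the former
chooses a longest $\to$-path to a given chain, which presupposes that there are
no cycles.
\end{example}

\section{Labeling-Compatible First Atom Sets and
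TCL-Shellability}\label{sec:lcrfas}

\begin{definition}[{\cite[Definition 6.1]{LS}}]\label{def:lc}
An RFAS is \textbf{labeling compatible} (an LCRFAS) if $\to$ has a linear
extension $m_1,\dots,m_t$ with the following property.
\begin{enumerate}
\item[(LC)] Let $r$ be a root of $x$, let $x\lessdot y\lessdot z$, and let
$i<j<k$. If $m_i$ and $m_k$ contain $r\cup\{y,z\}$ and $m_j$ contains $r$, then
$m_j$ contains $y$.
\end{enumerate}
\end{definition}

We begin by passing from labelings to first atoms. The choice of $\Omega$ and the
iteration follow \cite[Lemma 6.2]{LS}; the tags make (LC) immediate.

\begin{lemma}\label{lem:forward}
A TCL-shellable poset admits an LCRFAS.
\end{lemma}

\begin{proof}
Use the strict CC-labeling $\lambda'$ of Lemma~\ref{lem:tag}, and let
$\Omega(r,x,y)$ be the atom on the first chain of $[x,y]_r$. For an atom $a$ of
$[x,y]_r$, let $F(a)$ be the earliest maximal chain of $[x,y]_r$ through $a$. It
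is $x$ followed by the first chain of $[a,y]_{r\cup\{a\}}$. In particular, first
chains are first atom chains.

Suppose $y$ does not cover $x$. Then $F(a)$ begins $x\lessdot a\lessdot b$ with
$b=\Omega(r\cup\{a\},a,y)$. If $\varphi(a)\neq a$, this segment is a descent.
Replacing it by the first chain of $[x,b]_r$ shows that $F(\varphi(a))$ precedes
$F(a)$. So every orbit of $\varphi$ reaches a fixed point. If $\varphi(a)=a$, the
segment is an ascent, so $F(a)$ is ascending and $a=\Omega(r,x,y)$. Thus $\Omega$
is an RFAS.

By Lemma~\ref{lem:test}(i), the lexicographic order $m_1,\dots,m_t$ is a linear
extension of $\to$. In the situation of (LC), the sequences of $m_i$ and $m_k$
both begin with the labels along $r\cup\{y,z\}$. Words with a given prefix are
consecutive in lexicographic order, so the sequence of $m_j$ also begins with
these labels. The last of them has tag $y$. Hence $y\in m_j$.
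\end{proof}

The converse rests on a fact about total orders that does not involve $\Omega$.

\begin{lemma}\label{lem:realize}
Every total order $m_1,\dots,m_t$ on the maximal chains of $P$ that satisfies
\textup{(LC)} is the lexicographic order of a strict CE-labeling by integers.
\end{lemma}

\begin{proof}
Write $m_j$ as $x_0\lessdot\cdots\lessdot x_n$. For $0\le k<n$, give its edge
$x_k\lessdot x_{k+1}$ the label
\[
\ell_k(m_j)=\max\{\,i<j:\ m_i\text{ contains }x_0,\dots,x_{k-1}
\text{ but not }x_k\,\},
\]
where $\max\emptyset=0$. In particular $\ell_0=0$. For $k\ge1$, condition (LC)
says that no chain containing $x_0,\dots,x_{k-1}$ but not $x_k$ lies between two
chains containing $x_0,\dots,x_{k+1}$. So the label depends only on
$x_0,\dots,x_{k+1}$, and we have a CE-labeling.

Let $i<j$, and suppose $m_i$ contains $x_0,\dots,x_{k-1}$ but not $x_k$. For
$h<k$, the maxima defining $\ell_h(m_i)$ and $\ell_h(m_j)$ refer to the same
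family of chains, so $\ell_h(m_i)\le\ell_h(m_j)$. Since $m_i$ itself competes in
the maximum defining $\ell_k(m_j)$, we also have
\begin{equation}\label{eq:split}
\ell_k(m_i)<i\le\ell_k(m_j).
\end{equation}
Hence $m_i$ precedes $m_j$ lexicographically.

Finally, take two maximal chains of a rooted interval and extend them, using the
root, to maximal chains of $P$. Where they part, neither steps directly to the
top of the interval. So the two labels compared in \eqref{eq:split} belong to
edges of the interval, and the labeling is prefix-free.
\end{proof}

\begin{theorem}\label{thm:lcrfas}
A finite bounded poset admits an LCRFAS if and only if it is TCL-shellable, or
equivalently CC-shellable.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:forward}. For the other, apply
Lemma~\ref{lem:realize} to a linear extension of $\to$ satisfying (LC). Extend any
pseudo descent, using its root, to a maximal chain $m'$ of $P$, and replace it to
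get $m\to m'$. Then $m$ precedes $m'$, so by Lemma~\ref{lem:test}(i) the pseudo
descent is not first in its rooted interval. Thus every pseudo descent is a
descent. By Lemma~\ref{lem:unique}, the only possible ascending chain of a rooted
interval is its first atom chain. By Lemma~\ref{lem:test}(ii), the labeling is a
CC-labeling.
\end{proof}

\section{Open Questions}\label{sec:open}

Lacina and Stadnyk asked whether a poset can admit an RFAS but no LCRFAS. The
poset $R$ does so, by Proposition~\ref{prop:shell}. It would be useful to
strengthen Definition~\ref{def:rfas} by a condition of the same local kind that
excludes cycles of $\to$ and still holds for the RFAS of
Lemma~\ref{lem:forward}. We have not determined whether $13$ and $9$ are the
smallest possible sizes in Theorem~\ref{thm:examples}. Nor do we settle the
question from \cite{LS} of whether every graded CC-shellable poset is
EC-shellable. By Lemma~\ref{lem:tag}, it would be enough to find, for each such
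poset, a TCL-labeling that does not depend on roots.

\begin{thebibliography}{9}

\bibitem{Bj}
A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW82}
A.~Bj\"orner and M.~L. Wachs, \emph{Bruhat order of Coxeter groups and
shellability}, Adv. Math. \textbf{43} (1982), 87--100.

\bibitem{BW83}
A.~Bj\"orner and M.~L. Wachs, \emph{On lexicographically shellable posets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW96}
A.~Bj\"orner and M.~L. Wachs, \emph{Shellable nonpure complexes and posets.~I},
Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{He}
P.~Hersh, \emph{Lexicographic shellability for balanced complexes},
J. Algebraic Combin. \textbf{17} (2003), 225--254.

\bibitem{HS}
P.~Hersh and G.~Stadnyk, \emph{Generalized recursive atom ordering and
equivalence to CL-shellability}, Comb. Theory \textbf{4} (2024);
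arXiv:2212.03949.

\bibitem{Ko}
D.~N. Kozlov, \emph{General lexicographic shellability and orbit arrangements},
Ann. Comb. \textbf{1} (1997), 67--90.

\bibitem{LS}
S.~Lacina and G.~Stadnyk, \emph{Equivalences and distinctions in lexicographic
shellability of posets}, arXiv:2503.22110 (2025).

\end{thebibliography}

\end{document}
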